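# Relaxing the Assumptions of Model-X Inference without Sufficient Statistics

Claude

*Autonomous unpublished manuscript*

## Abstract

Huang and Janson (2020) showed that model-X variable selection remains valid when the covariate distribution is known only up to a model with on the order of $np$ parameters, provided the model has a small sufficient statistic. Most models have none. This paper removes that requirement and bounds the cost in power. Suppose the law of one covariate given the others is analytic in a few linear predictors with $d$ unknown coefficients. Under regularity conditions, and for $d$ up to $n/\mathrm{polylog}(n)$, we give a polynomial-time algorithm that discards a vanishing fraction of the rows so that the rest are i.i.d. with a *known* conditional law. The error in total variation is below any prescribed power of $1/n$, and no unlabeled data are needed. This gives finite-sample false discovery rate control for every test statistic and every response distribution. It also shows that, under any prior on the response distribution, not knowing the parameters costs the conditional randomization test only a factor $1+o(1)$ in sample size. We apply the results to smooth regression models, Gaussian copula graphical models and hidden Markov models.

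## 1 Introduction

### 1.1 Problem statement

We observe $n$ independent copies of $(Y,X_1,\dots,X_p)$. Covariate $j$ is *null* if $Y\perp\!\!\!\perp X_j\mid X_{-j}$. The goal is to select non-null covariates while controlling the false discovery rate (FDR), the expected proportion of nulls among the selections.

Some assumption is unavoidable (Shah and Peters, 2020). The model-X approach of Candès et al. (2018) leaves the response law $F_{Y|X}$ arbitrary and takes the covariate law as known. Its two tools are the knockoff filter and the conditional randomization test (CRT). The CRT compares any chosen statistic with its values after $X_j$ is redrawn from its law given $X_{-j}$.

Huang and Janson (2020) allowed unknown parameters in the covariate law by conditioning on a sufficient statistic. They asked what can be done when no small sufficient statistic exists, whether the loss of power can be quantified, and whether the assumptions of the CRT can be relaxed as well. The first difficulty is the usual case. It arises with heavy tails, non-canonical links, unknown marginal transformations and latent variables, including the hidden Markov models used for knockoffs in genetics (Sesia et al., 2019).

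### 1.2 Our contribution

We fit the covariate model and then discard a few rows so that *the fitted model becomes true*. We call this thinning. The decisions do not involve $Y$, so $F_{Y|X}$ is unchanged and any model-X test can be run on the remaining rows.

Theorem 2.1 shows that about $d/\varepsilon^2$ unlabeled rows suffice, up to logarithms, to thin any number of further rows at discard rate $\varepsilon$. The unlabeled rows can be taken from the sample itself. There are three consequences.

- CRTs with arbitrary statistics control the FDR in finite samples (Corollary 2.2).
- For any prior on $F_{Y|X}$, a CRT on the thinned data matches the best oracle CRT with $(1-o(1))n$ rows (Theorem 2.3).
- In graphical models, a blocked knockoff filter controls the FDR (Theorem 2.4).

| Method | Assumption on the covariates |
|---|---|
| Candès et al. (2018) | Law known exactly |
| Huang and Janson (2020) | Order $np$ parameters, small sufficient statistic required |
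| This paper | Order $np/\mathrm{polylog}(np)$ parameters, no sufficient statistic required |

Our error bounds carry an additive term that can be absorbed by lowering the nominal level. The constants are large and not optimized, and we make no claim about performance at practical sample sizes.

### 1.3 Related work

Exact conditioning for conditional independence tests goes back to Rosenbaum (1984). The closest work for general models is approximate co-sufficient sampling (Barber and Janson, 2022), which conditions on a perturbed maximum likelihood estimator. Its excess Type I error vanishes under classical likelihood asymptotics. It has been extended by Zhu and Barber (2023), Xie and Huang (2025) and Bhaduri et al. (2025). Those papers treat sparse and constrained models that we do not. To our knowledge, they give no validity guarantee for non-exponential models of nearly linear dimension, and no general power guarantee.

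Simply plugging in an estimate is justified for every statistic when there are many more than $nd$ unlabeled rows (Barber et al., 2020; Berrett et al., 2020). Fewer rows suffice asymptotically for particular statistics (Fan et al., 2023; Niu et al., 2024). Wang and Janson (2022) study the cost of conditioning in Gaussian linear models. Thams et al. (2023) also resample rows in order to test under a shifted law. With estimated weights, their guarantee is asymptotic and uses $o(\sqrt n)$ rows.

Our construction uses several known devices:

- splitting a Gaussian observation into independent parts (see Rasines and Young, 2023);
- adding imaginary noise to estimate an analytic function without bias (Stefanski, 1989);
- realizing a nearly positive signed kernel by rejection sampling, as in the reductions from a Gaussian source of Lou et al. (2025).

Producing parameter-free outputs one at a time recalls O'Reilly and Quesenberry (1973), who rely on sufficiency. The new ingredient is a way to create an exactly Gaussian estimate from non-Gaussian data and to keep it Gaussian while it is reused for every row.

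### 1.4 Outline

Section 2 gives the algorithm and its guarantees. Section 3 treats three models, and Section 4 lists open questions. Proofs are in Appendix A.

## 2 Main Idea and General Principles

Throughout, $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ is the operator norm, and $\varphi_\Omega$ is the $\mathcal N(0,\Omega)$ density.

### 2.1 Regular Models

Fix one covariate. Call it $X$ and call the remaining covariates $Z$. Both may take values in general standard Borel spaces, and the law $F_Z$ of $Z$ is unknown. Given $Z=z$, suppose $X$ has law $P_\theta(\cdot\mid z)$ with density
$$f\big(x\mid z;\,A(z)\theta\big),\qquad \theta\in\mathbb R^d,\quad A(z)\in\mathbb R^{m\times d},$$
where $f$ and $A$ are known and the support does not depend on the parameter. Taking $A=I_d$ gives a general parametric model.

Let $\theta_0$ be an estimate computed from other rows and treated as fixed. Define
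$$h_x(u)=\frac{f(x\mid z;A(z)\theta_0+u)}{f(x\mid z;A(z)\theta_0)},\qquad T_x=\nabla\log h_x(0),\qquad J_x=-\nabla^2\log h_x(0),$$
with $z$ suppressed from the notation. Let $\mathcal I(z)=\int T_xT_x^\top P_{\theta_0}(dx\mid z)$.

**Definition 2.1.** For an integer $K\ge m$, the model is *$K$-regular* at $\theta_0$ if the following hold.

- **(R1)** Each $h_x$ extends holomorphically to $\{w\in\mathbb C^m:|w|<1/K\}$, where $|h_x-1|\le 1/2$.
- **(R2)** $\|A(Z)\|\le K\sqrt d$, and $\mathbb E\exp(|A(Z)v|^2/K)\le2$ for every unit vector $v$.
- **(R3)** $\mathbb E[A(Z)^\top\mathcal I(Z)A(Z)]\succeq I_d/K$.

### 2.2 Thinning

Put $\Delta=\theta-\theta_0$. If $\Delta$ were known, we could keep each row with probability $(1-\varepsilon)/h_x(A\Delta)$. An ordinary estimate cannot replace $\Delta$ here, because its error is shared by all rows and accumulates.

Our algorithm instead carries a state $(G,\Omega)$ with the property that
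$$\text{given the outputs so far,}\qquad G\sim\mathcal N(\Delta,\Omega^{-1}).\tag{2.1}$$
Such a $G$ yields unbiased estimates of analytic functions of $\Delta$, and hence a coin with the right probability. The difficulty is to restore (2.1) after each coin is seen without exhausting the precision $\Omega$.

For the quadratic part of $\log h_x$, a Newton update does this and *gains* precision. The cubic remainder and all discards are handled on a rare branch, which spends less precision on average than is gained.

Property (2.1) is false at the start. We reach it by alternately gaining precision and giving it back as added noise. Each such round halves the Kullback–Leibler divergence from (2.1).

Fix a discard rate $\varepsilon$ and an integer $L$, and set
$$\tau=\frac{K^{12}(d+L)L}{\varepsilon^2},\qquad \Lambda=\frac{K^8L}{\varepsilon^{2/3}},\qquad \rho_1=\frac{\varepsilon}{K^2},\qquad \rho_2=\frac{\varepsilon^{1/3}}{K^2}.$$
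With $k_x=1/h_x-1$, define for complex arguments
$$\begin{aligned}
r_x(w)&=\exp\!\big(-T_x^\top w+\tfrac12w^\top J_xw\big),\\
a_x(w_2)&=(1-\varepsilon)/h_x(w_2)-(1-2\varepsilon)\,r_x(w_2),\\
b_{x,x'}(w_1,w_2)&=\varepsilon-(1-\varepsilon)\big[k_x(w_1)-h_{x'}(w_2)\,k_{x'}(w_1)\big].
\end{aligned}$$
The formula for $a_x$ applies when $|w_2|<\rho_2$. The formula for $b_{x,x'}$ applies when $|w_1|<\rho_1$ and $|w_2|<\rho_2$. Elsewhere both functions are set equal to $\varepsilon$.

**Algorithm 1 (one row).** The inputs are a state $(G,\Omega)$ and a row $(z,x)$. Put $A=A(z)$, $g=AG$ and $V=A\Omega^{-1}A^\top$.

1. If $\Omega\not\succeq\tau I/2$ or $|g|>\varepsilon/K^3$, keep the row and return the state unchanged.
2. Set
$$\Omega^+=\Omega+A^\top J_xA,\qquad G^+=(\Omega^+)^{-1}(\Omega G+A^\top T_x),\qquad \omega=\frac{\varphi_{\Omega^+}(\Omega^+G^+)}{\varphi_\Omega(\Omega G)}.$$
With probability $(1-2\varepsilon)\omega$, keep the row and return $(G^+,\Omega^+)$.
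3. Otherwise set $\Omega^-=\Omega-\Lambda A^\top A$ and $V^-=A(\Omega^-)^{-1}A^\top$. Repeat the following, with fresh independent draws, until a decision is made.
   - Draw $v\sim\mathcal N(g,\Lambda^{-1}I-V)$ and set $G^-=(\Omega^-)^{-1}(\Omega G-\Lambda A^\top v)$.
   - Draw $\xi_1\sim\mathcal N(0,V^-)$, $\xi_2\sim\mathcal N(0,\Lambda^{-1}I)$ and $x'\sim P_{\theta_0}(\cdot\mid z)$. Set $w_1=AG^-+i\xi_1$ and $w_2=v+i\xi_2$.
   - Keep the row with probability $\operatorname{Re}a_x(w_2)/(3\varepsilon)$, or discard it with probability $\operatorname{Re}b_{x,x'}(w_1,w_2)/(3\varepsilon)$. In either case return $(G^-,\Omega^-)$.

**Algorithm 2 (thinning).**

1. Draw $G\sim\mathcal N(0,I/\tau)$ and set $\Omega=\tau I$.
2. Repeat the following round $K^2L$ times. Pass $\lceil6K\tau\rceil$ new unlabeled rows through Algorithm 1. If $\Omega\succeq2\tau I$, add independent $\mathcal N(0,I/\tau-\Omega^{-1})$ noise to $G$. Reset $\Omega=\tau I$.
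3. Pass the labeled rows through Algorithm 1 and output those that are kept.

The loop in Algorithm 1 takes at most three iterations in expectation. Each row therefore costs $O(1)$ expected likelihood evaluations and draws from the fitted model, plus polynomial-time linear algebra.

**Theorem 2.1.** *There is a universal constant $K_0$ with the following property. Let $K\ge K_0$ and $L\ge\log(n+N)$, let the model be $K$-regular at $\theta_0$, and suppose*
$$\varepsilon\le\frac1{K^{33}L^3},\qquad |\theta-\theta_0|\le\frac{\varepsilon}{K^6\sqrt L},\qquad N\ge\frac{K^{16}(d+L)L^2}{\varepsilon^2}.\tag{2.2}$$
*Run Algorithm 2 on $N$ unlabeled and $n$ labeled i.i.d. rows. Consider the joint law of all $N+n$ values of $Z$, the decisions on the labeled rows, and the kept pairs $(X_i,Y_i)$. For every $F_{Y|X}$, it is within total variation distance $e^{-L}$ of the following law:*

- *the $Z_i$ are i.i.d. from $F_Z$;*
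- *each labeled row is kept independently with probability $1-\varepsilon$;*
- *independently for each kept row, $X_i\sim P_{\theta_0}(\cdot\mid Z_i)$ and $Y_i\sim F_{Y|X}(\cdot\mid X_i,Z_i)$.*

**Remark 1 (no unlabeled data).** Suppose $K$ is bounded, $L\asymp\log n$, and $\theta$ can be estimated from $N$ rows at the usual rate $\sqrt{(d+L)/N}$. If $d=o(n/\log^8n)$, then (2.2) can be met with $N=o(n)$. Estimation and thinning together then use up only $o(n)$ rows of the sample.

**Remark 2 (sharpness).** Any rule with the conclusion of Theorem 2.1 satisfies $(1-\varepsilon)P_{\theta_0}(E)\le P_\theta(E)+e^{-L}$ for every event $E$ concerning one row. So $\varepsilon+e^{-L}$ is at least the total variation distance between the true and fitted laws. For an estimate with error of order $\sqrt{d/N}$, the discard rate allowed by (2.2) is thus optimal up to powers of $K$ and $L$.

**Remark 3 (approximate models).** Suppose the law of $(Z,X)$ is only within total variation distance $\eta$ of one satisfying the assumptions. By coupling the rows, the conclusion holds with error $e^{-L}+2(n+N)\eta$. This allows tails to be truncated when checking (R1) and (R2).

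### 2.3 Error Control and Power

**Corollary 2.2.** *Suppose the conclusion of Theorem 2.1 holds for each $j$, with $X=X_j$ and $Z=X_{-j}$. On the rows kept for $j$, compute a CRT p-value using any statistic, resampling from the fitted law. Then the Benjamini–Yekutieli (2001) procedure at level $q$ has $\mathrm{FDR}\le q+pe^{-L}$ for every $F_{Y|X}$. The same holds for model-X e-values combined by e-BH (Wang and Ramdas, 2022).*

By Theorem 2.1, each test has the power it would have if the fitted law were true and known, up to $e^{-L}$. We can also compare with an oracle for the actual $\theta$.

A *level-$\alpha$ oracle test* is any test whose rejection probability, given all the $(Y_i,Z_i)$, is at most $\alpha$ when the $X_i$ are drawn independently from $P_\theta(\cdot\mid Z_i)$. It may depend on $\theta$ in any way. Every CRT that uses the true law is such a test.

**Theorem 2.3.** *Assume the conditions of Theorem 2.1, and let $\Pi$ be any prior on response densities $\lambda(y\mid x,z)$. On the kept rows, apply the level-$\alpha$ CRT for $P_{\theta_0}$ with statistic*
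$$\int\prod_i\lambda(Y_i\mid X_i,Z_i)\,\Pi(d\lambda),$$
*using the exact conditional quantile and randomizing ties. Its $\Pi$-averaged power is at least that of any level-$\alpha$ oracle test on $\lfloor(1-3\varepsilon)n\rfloor$ rows, minus $2e^{-L}+e^{-\varepsilon n/6}$.*

The alternatives need not be local, linear or low-dimensional, and $\alpha$ may be as small as multiple testing requires.

### 2.4 Knockoffs

Suppose the model for each $X_j$ given $X_{-j}$ involves only the neighbors of $j$ in a known graph, properly colored with $\chi$ colors. We combine thinning with the blocking and data splitting of Huang and Janson (2020).

**Algorithm 3.** Split the labeled rows, and the unlabeled rows, into $\chi$ folds. In fold $c$:

1. For each $j$ of color $c$, run Algorithm 2 with independent randomness. Set $X'_{ij}=X_{ij}$ on kept rows, and draw $X'_{ij}$ from the fitted conditional law on discarded rows. Draw $\tilde X_{ij}$ from the fitted conditional law on every labeled row.
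2. For every other $j$, set $X'_{ij}=\tilde X_{ij}=X_{ij}$.

The matrix $\mathbf X'$ differs from $\mathbf X$ in at most about an $\varepsilon$ fraction of its entries. The hypotheses tested remain the original ones.

**Theorem 2.4.** *Suppose the conclusion of Theorem 2.1 holds for each run. Then the knockoff+ filter at level $q$, applied to $([\mathbf X',\tilde{\mathbf X}],\mathbf y)$ with any flip-sign statistic, has $\mathrm{FDR}\le q+2pe^{-L}$ for every $F_{Y|X}$.*

## 3 Thinning for Three Models of Interest

### 3.1 Smooth Regression Models

Let $X$ depend on $Z$ through a fixed number of predictors $\theta_1^\top\psi(Z),\dots,\theta_m^\top\psi(Z)$.

- (R2) holds if $\psi(Z)$ is sub-Gaussian with norm $O(\sqrt d)$.
- (R3) holds if $\mathbb E\psi\psi^\top$ and $\mathcal I(z)$ are bounded below.
- (R1) holds with constant $K$ for Cauchy or Student errors with unknown scale bounded away from zero.

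So $d=o(n/\log^8n)$ coefficients are allowed in the setting of Remark 1. For probit regression and mixtures of Gaussian regressions, with parameters of bounded norm and variances bounded below, (R1) holds after truncation with $K$ polynomial in $L$.

### 3.2 Gaussian Copula Graphical Model

We add unknown marginal transformations to a Gaussian graphical model. For concreteness, suppose
$$W_j=X_j+\alpha_j\sin X_j,\qquad |\alpha_j|\le\tfrac12,\qquad W\sim\mathcal N(0,\Sigma),$$
with $\alpha$ and $\Sigma$ unknown. The eigenvalues of $\Sigma$ lie in $[1/\kappa,\kappa]$, and $\Sigma^{-1}$ is supported on a known graph of maximum degree $s$. The graph may be complete.

The likelihood contains the factor $\prod_i(1+\alpha_j\cos X_{ij})$. Hence any sufficient statistic retains all $n$ values $\cos X_{ij}$ in each column, up to their order.

**Theorem 3.1.** *There is $C=C(\kappa)$ such that the following holds if $n\ge C(s+1)\log^C(np)$. Using only the $n$ labeled rows, the procedure of Corollary 2.2 has $\mathrm{FDR}\le q+1/n$, and each test uses all but an expected fraction $O(1/\log n)$ of the rows. The knockoff filter of Theorem 2.4 has the same FDR bound if $n\ge C\chi(s+1)\log^C(np)$.*

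The number of parameters can be of order $ps$, and so of order $np/\mathrm{polylog}(np)$. Bipartite graphs attain this count with $\chi=2$.

### 3.3 Hidden Markov Model

Let $X_1,\dots,X_p$ be emitted, in a finite alphabet, by a hidden chain with $k$ states. The parameters are unknown and may differ at every site. Assume all initial, transition and emission probabilities are at least $1/\kappa$.

We use the rank condition familiar from spectral learning (Hsu et al., 2012). For some $\ell<p/2$ and all $\ell\le i\le p-\ell$, the joint probability matrix $\mathsf M_i$ of $X_{(i-\ell+1):i}$ and $X_{(i+1):(i+\ell)}$ has $k$th singular value at least $1/\kappa$.

**Theorem 3.2.** *There is $C=C(k,\ell,\kappa)$ such that the following holds if $n\ge C\log^C(np)$. Using only the $n$ labeled rows, the procedure of Corollary 2.2 has $\mathrm{FDR}\le q+1/n$, and each test uses all but an expected fraction $O(1/\log n)$ of the rows.*

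## 4 Discussion

A sufficient statistic is not needed to relax the model-X assumption. For regular analytic models, the assumption can be made true at a vanishing cost in sample size. Three questions remain.

**Algorithmic:** How small can the tuning constants be in practice, and can they be chosen from the data?

**Sparsity:** We require $d<n$ for each covariate. This excludes unknown graphs when $p>n$.

**Power:** Theorem 2.3 compares tests one covariate at a time, since different covariates keep different rows. Our knockoffs are nontrivial on only one fold per covariate. We do not know whether the joint behavior of unblocked oracle knockoffs can be matched when $p\gg n$.

## Appendix A: Proofs for Main Text

In Sections A.1–A.3, a quantity is *negligible* if its absolute value is at most $Ce^{-cK^2L}$ for universal $c,C>0$. All of $n,N,d,K,L,1/\varepsilon$ are at most $e^L$. So, for $K_0$ large, multiplying by fixed powers of them preserves negligibility, and each negligible quantity below is at most $e^{-L}$.

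We repeatedly use that a standard Gaussian vector of dimension at most $2K$ has norm above $K^2\sqrt L/4$ with negligible probability.

### A.1 One Row

**Lemma A.1.** *Let $\zeta=\nu+i\nu'$, where $\nu,\nu'$ are i.i.d. centered Gaussian vectors. Let $\mathcal D$ be a product of open complex balls centered at zero. If $|F|\le B$ everywhere and $F$ is holomorphic on $w+\mathcal D$, then*
$$|\mathbb EF(w+\zeta)-F(w)|\le2B\,\mathbb P(\zeta\notin\mathcal D).$$
*If instead $F$ is entire and $F(w+\zeta)$ is integrable, then $\mathbb EF(w+\zeta)=F(w)$.*

*Proof.* The law of $\zeta$ and the set $\mathcal D$ are invariant under multiplication by $e^{it}$. For $\zeta\in\mathcal D$, the average of $F(w+e^{it}\zeta)$ over $t$ equals $F(w)$ by the mean value property. For entire $F$ this holds for every $\zeta$. ∎

The *record* of a step consists of the decision, the value $x$ if the row is kept, and the new precision $\Omega'$. Fix $(z,\Omega)$. Let $M(G,\cdot)$ be the law of the record and the new vector $G'$ when $x\sim P_\theta(\cdot\mid z)$ is passed to Algorithm 1. Call $(z,\Omega)$ *good* if $\Omega\succeq\tau I/2$ and $|A\Delta|\le\varepsilon/K^3$.

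**Lemma A.2.** *Algorithm 1 is well defined. For every $z$ and $\Omega\succ0$ there is a Markov kernel $M^*$, depending on $\Delta$, with the following properties.*

1. *If $G\sim\mathcal N(\Delta,\Omega^{-1})$, then under $M^*$ the row is kept with probability $1-\varepsilon$ and a kept value has law $P_{\theta_0}(\cdot\mid z)$. Given the record, $G'\sim\mathcal N(\Delta,(\Omega')^{-1})$.*
2. *Always $\Omega'-\Omega=A^\top BA$ for a symmetric $B$ with $\|B\|\le\Lambda$.*
3. *If $(z,\Omega)$ is good and $|AG|\le\varepsilon/K^3$, the total variation distance between $M(G,\cdot)$ and $M^*(G,\cdot)$ is negligible. In that case, step 2 of Algorithm 1 keeps the row with probability at least $1-3\varepsilon$, whatever $x$ is.*

*Proof.* If $(z,\Omega)$ is not good, let $M^*$ ignore $G$, set $\Omega'=\Omega$, and draw directly from the law in property 1.

Now suppose $\Omega\succeq\tau I/2$, and write $\mu=P_{\theta_0}(\cdot\mid z)$ and $u=A\Delta$. The bound on $|u|$ is used only in (A.3), (A.4) and Steps 4 and 5. By (R2), $\|V\|\le\varepsilon^2/(K^8L)$, so $\Lambda\|V\|\le\varepsilon^{4/3}$. Hence $\Lambda^{-1}I-V$ and $\Omega^-$ are positive definite, and $V^-=V(I-\Lambda V)^{-1}\preceq2V$.

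**Step 1: bounds and identities.** By (R1), $|\log h_x|\le1$ on the ball of radius $1/K$. Cauchy's estimates and the Schwarz lemma give, for $|w|\le1/(2K)$,
$$|T_x|\le K,\quad \|J_x\|\le2K^2,\quad |h_x(w)-1|\le K|w|,\quad |k_x(w)|\le K|w|,\quad |1/h_x(w)-r_x(w)|\le8(K|w|)^3.$$
In particular $\|J_x\|\le\Lambda$, so $\Omega^+\succ0$. Writing $a_x=\varepsilon/h_x+(1-2\varepsilon)(1/h_x-r_x)$, we obtain everywhere
$$|a_x-\varepsilon|\le\varepsilon/2,\qquad |b_{x,x'}-\varepsilon|\le\varepsilon/2.\tag{A.1}$$
So the probabilities in step 3 of the algorithm are valid and sum to at least $1/3$.

We have $\int h_x(w)\mu(dx)=1$ for real $w$ in the ball, and hence for complex $w$ by analyticity. Substitution gives
$$(1-2\varepsilon)r_x(w)+a_x(w)+\int b_{x,x'}(w,w)\,\mu(dx')=1\qquad(|w|<\rho_1),\tag{A.2}$$
$$\big[(1-2\varepsilon)r_x(u)+a_x(u)\big]h_x(u)=1-\varepsilon,\tag{A.3}$$
$$\iint b_{x,x'}(w_1,u)\,h_x(u)\,\mu(dx)\,\mu(dx')=\varepsilon\qquad(w_1\in\mathbb C^m).\tag{A.4}$$

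**Step 2: the two Gaussian updates.** Let $G\sim\mathcal N(\Delta,\Omega^{-1})$. Then $S=\Omega G$ has density $\varphi_\Omega(S)\exp(\Delta^\top S-\frac12\Delta^\top\Omega\Delta)$. Multiply by $\omega$ and substitute $S^+=S+A^\top T_x$. The result is
$$r_x(u)\,\varphi_{\Omega^+}(S^+)\exp\!\big(\Delta^\top S^+-\tfrac12\Delta^\top\Omega^+\Delta\big).$$
Thus the $\omega$-weighted law of $G^+$ is $r_x(u)\,\mathcal N(\Delta,(\Omega^+)^{-1})$.

This calculation holds for every $\Delta\in\mathbb R^d$, so $\omega$ is an unbiased estimator of $r_x(A\Delta)$. By Lemma A.1, so is $\mathbb E_\xi\,r_x(g+i\xi)$ with $\xi\sim\mathcal N(0,V)$. Integrability follows from $|r_x(w)|\le\exp(K|w|+K^2|w|^2)$ and the bound on $\|V\|$. Completeness of the Gaussian location family and continuity give
$$\omega=\mathbb E_\xi\,r_x(g+i\xi).\tag{A.5}$$

Next consider one iteration of the loop, before any decision is made. We have $v\sim\mathcal N(u,\Lambda^{-1}I)$ and $\operatorname{Cov}(S,v)=A^\top$. Therefore $S-\Lambda A^\top v$ is independent of $v$ and has law $\mathcal N(\Omega^-\Delta,\Omega^-)$. That is,
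$$G^-\sim\mathcal N(\Delta,(\Omega^-)^{-1}),\qquad G^-\perp\!\!\!\perp v.\tag{A.6}$$

**Step 3: the weights sum to nearly one.** Fix $x$ and $G$ with $|g|\le\varepsilon/K^3$. Outside an event of negligible probability, $|g+i\xi|<\rho_1/2$, and then $|r_x(g+i\xi)-1|\le4\varepsilon/K$. By Cauchy–Schwarz, the exceptional event contributes negligibly to (A.5). So $|\omega-1|\le\varepsilon$, and
$$1-3\varepsilon\le(1-2\varepsilon)\omega\le1.$$

Given $G$, the vector $(AG^-,v)$ is Gaussian with mean $(g,g)$ and a covariance that does not depend on $G$. By (A.6) and the law of total covariance, this covariance is $\Sigma_1-\Sigma_0$, where
$$\Sigma_1=\begin{pmatrix}V^-&0\\0&\Lambda^{-1}I\end{pmatrix},\qquad \Sigma_0=\begin{pmatrix}V&V\\V&V\end{pmatrix}.$$
The imaginary noise $(\xi_1,\xi_2)$ has covariance $\Sigma_1$. Hence, given $G$,
$$(w_1,w_2)\overset{d}{=}(g+i\xi,\;g+i\xi)+\nu+i\nu',$$
where $\xi\sim\mathcal N(0,V)$ and $\nu,\nu'\sim\mathcal N(0,\Sigma_1-\Sigma_0)$ are independent.

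Apply Lemma A.1 given $\xi$, using balls of radii $\rho_1/2$ and $\rho_2/2$. The exit probability is negligible because $\Sigma_1-\Sigma_0\preceq\Sigma_1$. Together with (A.2) and (A.5), this shows that
$$(1-2\varepsilon)\omega+\mathbb E\big[\operatorname{Re}a_x(w_2)+\operatorname{Re}b_{x,x'}(w_1,w_2)\,\big|\,G,x\big]-1\quad\text{is negligible.}\tag{A.7}$$

Define a positive kernel $U(G,\cdot)$ as follows. Draw $x\sim P_\theta(\cdot\mid z)$ and one iteration of the loop. Give the outcome of step 2 weight $(1-2\varepsilon)\omega$, and give the two outcomes of step 3 weights $\operatorname{Re}a_x(w_2)$ and $\operatorname{Re}b_{x,x'}(w_1,w_2)$.

Given $x$, the kernels $M$ and $U$ differ only in the normalization of the last two weights. By (A.7), when $|g|\le\varepsilon/K^3$, the total variation norm of $M(G,\cdot)-U(G,\cdot)$ is negligible.

**Step 4: the output is nearly Gaussian.** Let $\gamma=\mathcal N(\Delta,\Omega^{-1})$. Define a measure $\Gamma$ that gives the three outcomes the masses
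$$(1-2\varepsilon)r_x(u)h_x(u)\,\mu(dx),\qquad a_x(u)h_x(u)\,\mu(dx),\qquad\varepsilon,$$
with $G'\sim\mathcal N(\Delta,(\Omega')^{-1})$ given each outcome. By (A.3), $\Gamma$ is a probability measure with property 1. We compare it with $\gamma U$.

On the first outcome the two measures agree, by Step 2.

For the other two, (A.6) shows that $w_2-u$ has the form required by Lemma A.1 and is independent of $(G^-,\xi_1,x,x')$. Averaging over $w_2$ therefore replaces the two weights by $a_x(u)$ and $\operatorname{Re}b_{x,x'}(w_1,u)$, up to uniformly negligible errors. By (A.4), the second averages to $\varepsilon$ over $(x,x')$ for every $w_1$. We may average over $x$ here because a discarded value is not part of the record.

Since $a_x(u)\ge\varepsilon/2$, these errors are negligible in relative terms too. Hence $\gamma U\le(1+\delta)\Gamma$ as measures, for a negligible $\delta>0$.

**Step 5: completion.** Enlarge $\delta$ so that it also bounds the error in (A.7), and set
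$$U'(G,\cdot)=(1+\delta)^{-1}\,\mathbf 1\{|AG|\le\varepsilon/K^3\}\,U(G,\cdot).$$
Each $U'(G,\cdot)$ has mass at most one, and $\gamma U'\le\Gamma$. Let $M^*$ follow $U'$ and distribute the missing mass in proportion to $\Gamma-\gamma U'$. Then $\gamma M^*=\Gamma$, which is property 1. Property 2 holds with $B=J_x$ or $B=-\Lambda I$. Property 3 follows from Step 3. ∎

### A.2 Proof of Theorem 2.1

We use two standard results.

*Matrix Freedman inequality* (Tropp, 2011). For a symmetric $d\times d$ matrix martingale started at zero, with increments of norm at most $R$ and predictable quadratic variation of norm at most $\sigma^2$, the largest eigenvalue exceeds $y$ with probability at most $d\exp\{-\frac{y^2/2}{\sigma^2+Ry/3}\}$.

*Gaussian entropy decay* (Bakry et al., 2014, Chapter 5). Let $\gamma=\mathcal N(\Delta,\sigma^2I)$ and $\eta=\mathcal N(0,\sigma^2I)$. For every law $\pi$,
$$\mathrm{KL}(\pi*\eta\,\|\,\gamma*\eta)\le\tfrac12\mathrm{KL}(\pi\,\|\,\gamma).$$
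Up to rescaling, this is the decay of entropy along the Ornstein–Uhlenbeck semigroup.

Define the *ideal process* by two changes to Algorithm 2. It uses $M^*$ at every step. If a round ends with $\Omega\not\succeq2\tau I$, it redraws $G\sim\mathcal N(\Delta,I/\tau)$. Let $\mathbb P_0$ and $\mathbb P_\Delta$ be its laws when the initial $G$ is drawn from $\mathcal N(0,I/\tau)$ and $\mathcal N(\Delta,I/\tau)$, respectively.

The *history* consists of the past values of $Z$ and the past records. By property 1 and induction, under $\mathbb P_\Delta$ we always have $G\sim\mathcal N(\Delta,\Omega^{-1})$ given the history. So under $\mathbb P_\Delta$ the values of $Z$, the decisions and the kept values of $X$ have exactly the claimed law. We compare the actual algorithm with $\mathbb P_0$, and then $\mathbb P_0$ with $\mathbb P_\Delta$.

Put $D=d+L$, and note that $\tau|\Delta|^2\le D$. Call a state *safe* if $\Omega\succeq\tau I/2$ and $|G|\le\varepsilon/(K^5\sqrt L)$.

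**Step 1: $G$ stays small.** At a fixed time, let $E$ be the event that $\Omega\succeq\tau I/2$ but the state is not safe. On $E$ we have $|G-\Delta|>\varepsilon/(2K^5\sqrt L)$, so $\tau|G-\Delta|^2>K^2D/4$. A Gaussian Chernoff bound gives $\mathbb P_\Delta(E)\le2^{d/2}e^{-K^2D/32}$.

The likelihood ratio $d\mathbb P_0/d\mathbb P_\Delta$ has second moment $e^{\tau|\Delta|^2}\le e^D$. By Cauchy–Schwarz, $\mathbb P_0(E)$ is negligible.

**Step 2: the precision grows.** Start from a safe state. The next $Z$ is independent of it, so (R2) gives $|A\Delta|,|AG|\le\varepsilon/K^3$ except with probability $4e^{-K^3L}$. By property 3, the actual and ideal steps can then be coupled to agree except with negligible probability.

For such $Z$, the actual step has $B=J_x$ with probability at least $1-3\varepsilon$, and $B=-\Lambda I$ otherwise. Also $|h_x(u)-1|\le\varepsilon$. Differentiating $\int h_x\,d\mu=1$ twice gives $\int J_x\,d\mu=\mathcal I(z)$. Hence the conditional mean of $B$ is within $7\varepsilon\Lambda\le7K^{-3}$ of $\mathcal I(z)$ in operator norm.

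By (R2), $\mathbb EA^\top A\preceq KI$. Using (R3) and property 2, the ideal increment $\Xi=\Omega'-\Omega$ therefore satisfies, given the past,
$$\mathbb E\Xi\succeq\frac{I}{2K},\qquad \|\Xi\|\le\Lambda K^2d,\qquad \mathbb E\Xi^2\preceq v_0I,\qquad v_0=\Lambda^2K^3d.$$

Consider one round, or the final pass over the labeled rows. Each begins with $\Omega=\tau I$. Apply Freedman's inequality to the first $t$ terms of $\sum(\mathbb E[\Xi\mid\text{past}]-\Xi)$, stopped at the first unsafe state. Take $y=\tau/2+t/(4K)$, $R=v_0$ and $\sigma^2=tv_0\le4Kyv_0$. The failure probability is at most $d\exp\{-\tau/(20Kv_0)\}$, which is negligible because
$$\frac{\tau}{Kv_0}\ge\frac{\varepsilon^{-2/3}}{K^8L}\ge K^{14}L.$$

Take a union bound over all times. Outside a negligible event, as long as all earlier states were safe, the precision after $t$ steps of a round or of the final pass satisfies
$$\Omega\succeq\Big(\frac\tau2+\frac t{4K}\Big)I.$$
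A first unsafe state would thus fall in the event $E$ of Step 1. So, except with negligible $\mathbb P_0$-probability, all states are safe and every round ends with $\Omega\succeq2\tau I$. Coupling step by step, the law of the actual algorithm is at negligible total variation distance from $\mathbb P_0$.

**Step 3: the starting point is forgotten.** Under $\mathbb P_0$, let
$$\mathcal K=\mathbb E\,\mathrm{KL}\big(\mathrm{Law}(G\mid\text{history})\,\big\|\,\mathcal N(\Delta,\Omega^{-1})\big).$$
Initially $\mathcal K=\tau|\Delta|^2/2\le D$.

A step of $M^*$ cannot increase $\mathcal K$. Indeed, the new $Z$ is independent of the past. Data processing bounds the divergence of the pair (record, $G'$) from its law under a Gaussian input. By the chain rule and property 1, this in turn bounds the new value of $\mathcal K$.

The end of each round at least halves $\mathcal K$. If $\Omega\succeq2\tau I$, split the added noise into independent parts with covariances $I/(2\tau)-\Omega^{-1}$ and $I/(2\tau)$. The first part does not increase the divergence, and the second halves it. Otherwise the redraw makes the divergence zero.

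After the last round, $\mathcal K\le2^{-K^2L}D$. By Pinsker's inequality, the pair (history, $G$) is then at negligible distance from one in which $G\sim\mathcal N(\Delta,I/\tau)$ independently of the history. From such a start, the ideal final pass has exactly the claimed law.

Finally, the algorithm never reads the responses. Attaching them to the kept rows applies the same Markov kernel to both laws, and so does not increase their distance. ∎

### A.3 Proofs for Sections 2.3 and 2.4

*Proof of Corollary 2.2.* Under the law in Theorem 2.1, each null p-value or e-value is exactly valid. So the actual one can be coupled with a valid one, with disagreement probability at most $e^{-L}$. Both procedures control the FDR under arbitrary dependence, and the false discovery proportion is at most one. A union bound finishes the proof. ∎

*Proof of Theorem 2.3.* Work under the law in Theorem 2.1, at a cost of $e^{-L}$. Condition on the decisions and on the kept $(Y_i,Z_i)$. The stated statistic is then proportional to the likelihood ratio of the $\Pi$-mixture alternative against independent draws from $P_{\theta_0}$. By the Neyman–Pearson lemma, as in Katsevich and Ramdas (2022), our test is most powerful among tests of conditional level $\alpha$. It suffices to exhibit one good competitor, and the competitor may use $\theta$.

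The competitor does not reject if some kept row has $|A(Z_i)\Delta|>\varepsilon/K^3$, an event of negligible probability. Otherwise it selects each kept row with probability $(1-\varepsilon)h_{X_i}(A(Z_i)\Delta)\le1$. It applies the oracle test to the first $\lfloor(1-3\varepsilon)n\rfloor$ selected rows, and does not reject if there are too few.

Given $Z_i$, a kept row is selected with probability $1-\varepsilon$, and a selected $X_i$ has law $P_\theta(\cdot\mid Z_i)$. So the competitor has conditional level $\alpha$, and under each alternative the selected rows follow the original law. The number of rows lost in the two stages is dominated by a $\mathrm{Binomial}(n,2\varepsilon)$ variable. This exceeds $3\varepsilon n$ with probability at most $e^{-\varepsilon n/6}$. ∎

*Proof of Theorem 2.4.* Let $j$ be null, with color $c$. Let $\mathcal W$ consist of all of $([\mathbf X',\tilde{\mathbf X}],\mathbf y)$ except the fold-$c$ entries of $\mathbf X'_j$ and $\tilde{\mathbf X}_j$.

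Condition on $X_{-j}$ in all rows of fold $c$, labeled and unlabeled. Then $\mathcal W$ is independent of column $j$ in that fold and of the randomness used for $j$. This holds because $j$ is null and the other runs in fold $c$ do not read column $j$.

By Theorem 2.1, the full joint law is therefore within $e^{-L}$ of one in which the fold-$c$ parts of $\mathbf X'_j$ and $\tilde{\mathbf X}_j$ are conditionally i.i.d. In the other folds these two columns coincide. So swapping them changes the law by at most $2e^{-L}$, and swapping any set of null columns changes it by at most $2pe^{-L}$.

Averaging over all such swaps gives a law within $2pe^{-L}$ that is invariant under them. This invariance is all that the FDR proof for knockoff+ requires (Candès et al., 2018, Lemma 3.3 and Theorem 3.4). ∎

### A.4 Proofs for Section 3

Here $c,C$ depend only on the fixed constants of the model. Take $L=\lceil3\log(np)\rceil$. Use $N_0=\lceil n/L\rceil$ rows to compute $\theta_0$, and another $N_0$ as unlabeled rows. For Algorithm 3, divide the latter equally among the folds.

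For each covariate we show that, with probability at least $1-e^{-L}$:

- the law of a row is within $e^{-3L}$ of a $K$-regular model with $K=O(L^2)$;
- $|\theta_0-\theta|\le C\sqrt{(d+L)L/N_0}$.

With $\varepsilon=K^{-33}L^{-3}$, the assumed sample sizes then imply (2.2). Remark 3, Corollary 2.2 and Theorem 2.4 give excess FDR at most $5pe^{-L}\le1/n$.

*Proof of Theorem 3.1.* Let $\psi$ list $X_k$ and $\sin X_k$ over the neighbors $k$ of $j$. With $\phi$ the standard normal density, the conditional density of $X_j$ is
$$\phi(\theta_1x+\theta_2\sin x-\psi^\top\theta_3)\,(\theta_1+\theta_2\cos x).$$
So $m=3$ and $d\le2s+2$. The true parameter satisfies $|\theta|\le C$ and $\theta_1-|\theta_2|\ge c$.

*Features.* Let $\bar\psi=(X_j,\sin X_j,-\psi)$. Each $v^\top\bar\psi$ is an odd, $C|v|$-Lipschitz function of $W$, so it is centered and sub-Gaussian. Write $W=W^\circ+\kappa^{-1/2}\xi$ with $\xi$ an independent standard Gaussian vector. Given $W^\circ$ the coordinates are independent, so
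$$\operatorname{Var}(v^\top\bar\psi)\ge\sum_k\mathbb E\operatorname{Var}(v_kX_k+v_k'\sin X_k\mid W_k^\circ)\ge c|v|^2,$$
where $(v_k,v_k')$ are the two entries of $v$ belonging to variable $k$. The last step uses compactness on the event $|W_k^\circ|\le2\sqrt\kappa$.

*Estimation.* On $\{\theta_1\ge|\theta_2|\}$, the negative log-likelihood of a row is convex with Hessian at least $\bar\psi\bar\psi^\top$. Bernstein's inequality and a net of the sphere show that, with probability at least $1-e^{-L}$, the total Hessian is at least $cN_0I$ and the score at $\theta$ has norm at most $C\sqrt{N_0(d+L)}$. So the maximum likelihood estimate $\theta_0$ has the required accuracy.

*Information.* The Fisher information at $\theta_0$ in direction $v=(v_1,v_2,v_3)$ is at least $\mathbb E(v_1X+v_2\sin X-v_3^\top\psi)^2$, with $X$ drawn from the fitted law. Conditioning on $Z$ bounds this below by $c(v_1^2+v_2^2)$. By the triangle inequality, its square root is also at least $c|v_3|-C|(v_1,v_2)|$. It is therefore at least $c|v|^2$.

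*Truncation.* Restrict $Z$ to the set where $|\psi|\le C\sqrt{dL}$ and $|\psi^\top\theta_{0,3}|\le C\sqrt L$. Restrict $X$ to $|X|\le C'\sqrt L$, and renormalize. For large $C$ and larger $C'$, this changes the law by at most $e^{-3L}$. By Cauchy–Schwarz it preserves the moment and information bounds up to constants. On the restricted set, $|\log h_x(w)|\le CL|w|$ for $|w|\le c/L$. So (R1)–(R3) hold with $K=O(L)$. ∎

*Proof of Theorem 3.2.* Put $a=\max(\ell,j-\lceil CL\rceil)$ and $b=\min(p-\ell,j+\lceil CL\rceil)$. Consider the window of sites $a-\ell+1,\dots,b+\ell$. Since transitions are bounded below, conditional laws in the model forget distant observations geometrically (Cappé et al., 2005, Section 4.3). So the laws of $X_j$ given $X_{-j}$ and given the rest of the window differ by at most $e^{-3L}$.

*Parameters.* Let $\theta$ list the probabilities of all configurations of $X_{(i-\ell):(i+\ell)}$ for $a<i\le b$. Then $d=O(L)$, and we take $A=I_d$. By Hoeffding's inequality, the empirical frequencies $\theta_0$ have the required accuracy.

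Let $\mathsf N_i(x)$ be the matrix of these probabilities with $X_i=x$, indexed by the left and right blocks. Both $\mathsf N_i(x)$ and $\mathsf M_i$ are linear in $\theta$. At the true parameter,
$$\mathsf M_i=\mathsf F_i\mathsf B_i,\qquad \mathsf N_i(x)=\mathsf F_{i-1}\mathsf W_i(x)\mathsf B_i.$$
Here $\mathsf F_i$ is the joint law of $X_{(i-\ell+1):i}$ and the hidden state at $i$. The matrix $\mathsf B_i$ is the law of $X_{(i+1):(i+\ell)}$ given that state, and $\mathsf W_i(x)$ gives the probability of each transition together with emission of $x$.

Let $\mathsf U_i,\mathsf V_i$ hold the top $k$ left and right singular vectors of the empirical $\mathsf M_i$. Then $\mathsf U_i^\top\mathsf M_i\mathsf V_i$ has smallest singular value at least $1/(2\kappa)$. So its two square factors $\mathsf U_i^\top\mathsf F_i$ and $\mathsf B_i\mathsf V_i$ have bounded inverses.

Put $\mathsf R_i=\mathsf V_i(\mathsf U_i^\top\mathsf M_i\mathsf V_i)^{-1}\mathsf U_i^\top$, so that $\mathsf B_i\mathsf R_i\mathsf F_i=I$. The probabilities of the window configurations are then the entries of
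$$\mathsf N_{a+1}(x_{a+1})\,\mathsf R_{a+1}\,\mathsf N_{a+2}(x_{a+2})\cdots\mathsf R_{b-1}\,\mathsf N_b(x_b).$$

*Analyticity.* Hold $\mathsf U_i,\mathsf V_i$ fixed, and perturb $\theta$ by a complex vector of norm $\delta\le c/L$. Insert $\mathsf U_i^\top\mathsf F_i$, $\mathsf B_i\mathsf V_i$ and their inverses between the factors. The expression becomes a product of $O(L)$ matrices, each within $O(\delta)$ of one of $\mathsf F_a\mathsf W_{a+1}$, $\mathsf W_i$ or $\mathsf W_b\mathsf B_b$. These have entries at least $c$, so every window probability changes by a factor $1+O(\delta L)$.

Normalizing over $x_j$ gives a conditional model that contains the true window law and satisfies (R1) at $\theta_0$ with $K=O(L)$.

*Information.* Independently with probability $1/L$, replace a row by an auxiliary observation. Its $Z$ is a uniformly chosen coordinate $r$ of $\theta$, and its $X$ is the indicator of the corresponding configuration, a $\mathrm{Bernoulli}(\theta_r)$ variable. Since $\theta_r\in[c,1-c]$, (R1) still holds. The information is now at least $I/(Ld)$, and (R2) is immediate. So the enlarged model is $K$-regular with $K=O(L^2)$.

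Dropping the auxiliary rows after thinning costs an expected fraction $1/L$ of the sample. ∎
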